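\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\Sp}{\overline{\mathcal S}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\dd}{\mathbf d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\bos}{\mathrm{bos}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\cor}[1]{\langle #1\rangle}
\newcommand{\Cor}[1]{\langle\!\langle #1\rangle\!\rangle}

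\begin{document}

\title[Ramond descendants]{A Witten--Kontsevich theorem for super Riemann surfaces with Ramond descendants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all integrals of $\psi$- and $\kappa$-classes over the moduli spaces of stable super Riemann surfaces, in every genus and with descendants at both Neveu--Schwarz and Ramond punctures. For any number of Ramond punctures, the Euler class of the odd directions pushes forward to an explicit polynomial in $\kappa$- and $\psi$-classes. The descendant potential solves the KdV hierarchy extended by flows of half-integer index, and these additional flows are exactly the Ramond descendants. All the integrals are periods of the correlators of superconformal topological recursion. This gives a positive answer to a question of Aghaei, Kramer, Orantin and Osuga.
\end{abstract}

\maketitle
\tableofcontents

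\section{Introduction}

The purpose of this article is to compute the descendant theory of all components of the moduli space of super Riemann surfaces, and to derive it from \emph{superconformal topological recursion}. The outcome can be summarised in one rule: a Ramond puncture carrying $\psi^k$ behaves as a Neveu--Schwarz puncture carrying $\psi^{k-1/2}$.

\subsection{Motivation and backgrounds}

By the Witten--Kontsevich theorem \cite{Wit91,Kon92}, integrals of $\psi$-classes over $\M_{g,n}$ are governed by the KdV hierarchy. Equivalently, they are computed by Virasoro constraints \cite{DVV91} or by topological recursion \cite{EO07}. Building on \cite{BCHORS20,BO21}, Aghaei, Kramer, Orantin and Osuga \cite{AKOO25} constructed a recursion whose spectral curve is a super Riemann surface. They left open whether it is related to enumerative invariants of moduli spaces of super Riemann surfaces. In particular, they asked whether it recovers the super Weil--Petersson volumes and extends to a wider class of integrals.

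A super Riemann surface has two kinds of punctures, Neveu--Schwarz (NS) and Ramond. Following Stanford--Witten \cite{SW20} and Norbury \cite{Nor20,Nor23}, we take integration over the odd moduli to mean insertion of the Euler class of the bundle which they span. If $R\subset[n]$ labels the Ramond punctures, this gives a class $\Theta^R_{g,n}$ on $\M_{g,n}$ of degree $2g-2+n-|R|/2$.

The NS sector is well understood. Kazarian and Norbury \cite{KN21} conjectured that $\Theta^\emptyset_{g,n}$ is a polynomial in $\kappa$-classes. Chidambaram, Garcia-Failde and Giacchetto \cite{CGG22} proved this, and identified the NS descendant potential with the Br\'ezin--Gross--Witten (BGW) tau function. Alexandrov and Norbury \cite{AN24} then showed that adding Ramond punctures \emph{without descendants} produces the generalised BGW tau function. A spectral curve for the corresponding volumes was found by Johnson \cite{Joh26}; see also \cite{XZ26} for higher $\kappa$-classes.

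In these results, Ramond punctures carry no insertions and are counted by a single parameter. Chiodo's formula \cite{Chi08} allows one to evaluate any given $\Theta^R_{g,n}$ as a sum over stable graphs. To our knowledge, however, no closed formula, hierarchy or recursion was available once $\psi$-classes are placed at Ramond punctures.

\subsection{Main results}

Define a series $f$ and the Kazarian--Norbury class $K$ by
\begin{equation}\label{eq:fK}
f(z)=\sum_{k\geq0}(-1)^k(2k-1)!!\,z^k,\qquad
K=\exp\Big(\sum_{i\geq1}a_i\kappa_i\Big),\qquad
\exp\Big(-\sum_{i\geq1}a_iz^i\Big)=\frac{1-f(z)}{z}.
\end{equation}
Our first result is a formula for the Euler class which contains no boundary terms.

\begin{theorem}\label{thm:A}
For all stable $(g,n)$ and all $R\subset[n]$ of even cardinality,
\[
\Theta^R_{g,n}=\Big[K\prod_{j\in R}f(\psi_j)\Big]_{2g-2+n-|R|/2}\qquad\text{in }H^*(\M_{g,n};\Q).
\]
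Moreover, for $R$ of any cardinality, $K\prod_{j\in R}f(\psi_j)$ vanishes in all degrees greater than $2g-2+n-|R|/2$, except possibly in degree $3g-3+n$ when $R=[n]$.
\end{theorem}

The case $R=\emptyset$ is the theorem of \cite{CGG22}. At the other extreme, we obtain relations among $\kappa$- and $\psi$-classes which begin just above degree $2g-2+n/2$.

Next, we label each puncture by one integer $d\geq-1$. The label $d=2k$ denotes an NS puncture with $\psi^k$, and $d=2k-1$ denotes a Ramond puncture with $\psi^k$. Let $\cor{d_1,\dots,d_n}_g$ be the corresponding integral against $\Theta^R_{g,n}$. It vanishes unless $\sum d_i=2g-2$. We set
\begin{equation}\label{eq:F}
F=\sum_{g,n}\frac{\hbar^{2g-2}}{n!}\sum_{d_i\geq-1}\cor{d_1,\dots,d_n}_g\,t_{d_1}\cdots t_{d_n},\qquad
s=t_{-1},\qquad U=\hbar^2\frac{\partial^2F}{\partial t_0^2}.
\end{equation}
The $k$-th Gelfand--Dickey polynomial can be continued in $k$ to a series $\PP_{2k}[U]$ which makes sense for half-integer $k$ (Definition~\ref{def:P}).

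\begin{theorem}\label{thm:B}
The following statements hold.
\begin{enumerate}
\item If $(g,n)$ is stable and $\sum d_i=2g-2$, then
\[
\cor{d_1,\dots,d_n}_g=\int_{\M_{g,n}}K\prod_{i=1}^n\frac{1+d_i\psi_i+d_i(d_i-2)\psi_i^2+d_i(d_i-2)(d_i-4)\psi_i^3+\cdots}{d_i!!}.
\]
\item The series $U$ is the unique solution of
\[
\frac{\partial U}{\partial t_d}=\frac{\partial}{\partial t_0}\PP_{d+2}[U]\quad(d\geq-1),\qquad
U\big|_{t_1=t_2=\dots=0}=\frac{4s^2+\hbar^2}{8(1-t_0)^2},
\]
and $U$ determines $F$. The flows with $d$ even form the KdV hierarchy.
\item The function $e^F$ satisfies the Virasoro constraints \eqref{eq:Vir}.
\end{enumerate}
\end{theorem}

Finally, we turn to the question of \cite{AKOO25}. Put $\varepsilon_d=\pi$ for $d$ even and $\varepsilon_d=2$ for $d$ odd.

\begin{theorem}\label{thm:C}
Consider superconformal topological recursion on a super disc with its standard bidifferential and with $\omega_{0,1}=-z^2[dz]/(1+z^2)$. Let $\omega^{\bos}_{g,n}$ be the bosonic parts of its correlators. If $(g,n)$ is stable, $n\geq1$ and $\sum d_j=2g-2$, then
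\[
\cor{d_1,\dots,d_n}_g=2^{-g}\int_{-\ii}^{\ii}\!\cdots\!\int_{-\ii}^{\ii}\;\prod_{j=1}^n\frac{(1+z_j^2)^{(d_j+1)/2}}{\ii\,\varepsilon_{d_j}(d_j+1)!!}\;\omega^{\bos}_{g,n}(z_1,\dots,z_n).
\]
Explicit deformations of this curve compute in the same way all integrals with $\kappa$-classes, including the super Weil--Petersson volumes.
\end{theorem}

Two points about the scope of Theorem~\ref{thm:C} should be noted. Ramond punctures appear in it as periods of bosonic legs, and not as fermionic legs. Also, on our curves $\omega^{\bos}_{g,n}$ is $2^g$ times the Eynard--Orantin correlator, so the ordinary recursion computes these integrals too. The fermionic legs are interpreted in Remark~\ref{rem:fermions}.

The proofs rest on one geometric observation, Lemma~\ref{lem:exchange}. When an NS puncture collides with a Ramond puncture, the pair acts as a Ramond puncture. In a gas of Ramond punctures this relation can be inverted, and it then expresses a marked Ramond puncture through NS data.

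\subsection{Future directions}

\begin{itemize}
\item The relations for $R=\emptyset$ have been lifted to the Chow ring by Genlik and Janda \cite{GJ26}. We work in cohomology, but only Proposition~\ref{prop:NS} uses topological input.
\item The super Gromov--Witten invariants of \cite{KSY23} involve an inverse equivariant Euler class, and our results do not cover them.
\item It would be interesting to derive the half-integer flows from hyperbolic geometry, for instance with the measures of \cite{Nor26}.
\end{itemize}

\subsection{Outline}

Section~\ref{sec:moduli} recalls the classes $\Theta^R_{g,n}$. Theorem~\ref{thm:A} is proved in Section~\ref{sec:Euler}. Section~\ref{sec:desc} computes the descendant classes at arbitrary times. From this we deduce the hierarchy in Section~\ref{sec:KdV} and the recursion in Section~\ref{sec:STR}. Section~\ref{sec:ex} contains examples.

\subsubsection*{Notation}
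\begin{itemize}
\item We write $[n]=\{1,\dots,n\}$ and $\chi=2g-2+n$, and call $(g,n)$ stable if $\chi>0$. We put $(-1)!!=0!!=1$.
\item Degrees are complex degrees, and $[\alpha]_j$ is the degree $j$ part of a class $\alpha$. The derivation $\deg$ multiplies $[\alpha]_j$ by $j$.
\item The map $\pi^{(l)}$ forgets the last $l$ markings, and $\pi=\pi^{(1)}$.
\item For $h=\sum h_kz^k$ we put $h^-=(h-h(0))/z$ and $\kappa(h)=\sum h_k\kappa_k$. Here $\kappa_k=\pi_*\psi_{n+1}^{k+1}$, so that $\kappa_0=\chi$.
\end{itemize}

\section{Moduli spaces of super Riemann surfaces}\label{sec:moduli}

In this section we fix conventions and collect the known facts that we need.

\subsection{The Euler class of the odd directions}

The reduced space of the moduli space of stable super Riemann surfaces is a moduli space of spin curves. We use the model $\Sp^R_{g,n}$ of \cite{Nor23,AN24}. It parametrises stable $\mathbb Z_2$-twisted curves $C$ with a square root $\vartheta$ of $\omega_C^{\log}$, such that the isotropy group of the $j$-th marking acts trivially on $\vartheta$ exactly when $j\in R$. It is empty if $|R|$ is odd. Otherwise, the forgetful map $p\colon\Sp^R_{g,n}\to\M_{g,n}$ has degree $2^{2g-1}$. The odd directions form a vector bundle $E$ of rank $\chi-|R|/2$, with fibre $H^1(C,\vartheta^\vee)$.

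\begin{definition}
We set $\Theta^R_{g,n}=2^{\,g-1+n-|R|/2}\,p_*c_{\mathrm{top}}(E^\vee)\in H^*(\M_{g,n};\Q)$.
\end{definition}

\begin{proposition}[{\cite{Nor23}, \cite[\S2.1]{AN24}}]
These classes have the following properties.
\begin{enumerate}
\item[(S1)] $\Theta^R_{g,n}$ has degree $\chi-|R|/2$, vanishes for $|R|$ odd, and is compatible with relabelling.
\item[(S2)] Its pullback under a gluing map is the product of the classes $\Theta$ of the factors, where both branches of the node are NS.
\item[(S3)] If $(g,n)$ is stable and $R\subset[n]$, then $\Theta^R_{g,n+1}=\psi_{n+1}\,\pi^*\Theta^R_{g,n}$.
\item[(S4)] $\Theta^{\{1,2\}}_{0,3}=1$.
\end{enumerate}
\end{proposition}

Some references differ by a sign $(-1)^{|R|/2}$, which affects only (S4). Our proofs use nothing about $\Theta^R_{g,n}$ beyond (S1)--(S4). Theorem~\ref{thm:A} therefore also shows that these properties characterise the classes.

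For $\dd=(d_1,\dots,d_n)$ with $d_i\geq-1$, let $R$ be the set of $i$ with $d_i$ odd, and put
\[
\Theta_g(\dd)=\Theta^R_{g,n}\prod_{i=1}^n\psi_i^{\lceil d_i/2\rceil},\qquad\cor{\dd}_g=\int_{\M_{g,n}}\Theta_g(\dd).
\]
Unstable brackets are zero. The class $\Theta_g(\dd)$ has degree $\chi+\frac12\sum d_i$, so $\cor{\dd}_g=0$ unless $\sum d_i=2g-2$. For stable $(g,n)$, property (S3) gives
\begin{equation}\label{eq:dilaton}
\cor{\dd,0}_g=\chi\,\cor{\dd}_g.
\end{equation}

\subsection{Tautological identities}

We recall standard formulae from \cite{AC96,KMZ96}. Let $D_{i,I}$ be the divisor on which exactly the markings $\{i\}\cup I$ lie on a rational tail. If $q$ forgets a set $P$ of markings and $i\notin P$, then
\begin{equation}\label{eq:psi}
\psi_i=q^*\psi_i+\sum_{\emptyset\neq I\subset P}D_{i,I}.
\end{equation}
For a series $H(z)$ with invertible constant term, define
\[
K[H]=H(0)^{-\chi}\exp\kappa\big(-\log(H/H(0))\big).
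\]
Thus $K=K[-f^-]$. Since $\kappa_k=\pi^*\kappa_k+\psi_{n+1}^k$, we have
\begin{equation}\label{eq:pullK}
\pi^*K[H]=K[H]\,H(\psi_{n+1}).
\end{equation}
If $H(0)=1$, then
\begin{equation}\label{eq:KMZ}
K[H]\prod_{i=1}^n\psi_i^{k_i}=\sum_{l\geq0}\frac1{l!}\,\pi^{(l)}_*\Big(\prod_{i=1}^n\psi_i^{k_i}\prod_{j=n+1}^{n+l}\psi_j\big(1-H(\psi_j)\big)\Big).
\end{equation}

\begin{lemma}\label{lem:push}
For series $h,h_1,\dots,h_n$, the pushforward $\pi_*\big(K[H]\,h(\psi_{n+1})\prod_ih_i(\psi_i)\big)$ equals
\[
K[H]\Big(\kappa\big((h/H)^-\big)\prod_ih_i(\psi_i)+\frac{h(0)}{H(0)}\sum_ih_i^-(\psi_i)\prod_{j\neq i}h_j(\psi_j)\Big).
\]
\end{lemma}

\begin{proof}
Write $D_i=D_{i,\{n+1\}}$. Use \eqref{eq:pullK} and $h_i(\psi_i)=\pi^*h_i(\psi_i)+D_i\,\pi^*h_i^-(\psi_i)$. The result follows from $D_i\psi_{n+1}=0$, from $D_iD_j=0$ for $i\neq j$, and from $\pi_*D_i=1$.
\end{proof}

\section{A closed formula for the Euler class}\label{sec:Euler}

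We now prove Theorem~\ref{thm:A}. The strategy is to realise $\Theta^R_{g,n}$ as the highest part of a class of mixed degree, which is easier to compute.

\subsection{A gas of Ramond punctures}

For stable $(g,n)$ and any $R\subset[n]$, define
\begin{equation}\label{eq:Lambda}
\Lambda^R_{g,n}=\sum_{l\geq0}\frac1{l!}\,\pi^{(l)}_*\Theta^{R\cup\{n+1,\dots,n+l\}}_{g,n+l}.
\end{equation}
The $l$-th summand has degree $\chi-(|R|+l)/2$. In particular, the sum is finite.

\begin{lemma}\label{lem:exchange}
For stable $(g,n)$ and $R\subset[n]$,
\begin{align}
\Lambda^{R\cup\{n+1\}}_{g,n+1}&=\Lambda^R_{g,n+1}-\psi_{n+1}\,\pi^*\Lambda^R_{g,n},\label{eq:exchange}\\
\pi_*\Lambda^R_{g,n+1}&=(3\chi-|R|-2\deg)\,\Lambda^R_{g,n}.\label{eq:Euler}
\end{align}
\end{lemma}

\begin{proof}
Write $*$ for the marking $n+1$, and let $P$ be a set of $l$ further markings. Let
\[
q\colon\M_{g,n+1+l}\to\M_{g,n+1},\qquad q'\colon\M_{g,n+l}\to\M_{g,n}
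\]
forget $P$, and let $\pi'\colon\M_{g,n+1+l}\to\M_{g,n+l}$ forget $*$. Put $\alpha=\Theta^{R\cup P}_{g,n+l}$. By (S3), the $l$-th summand of $\Lambda^R_{g,n+1}$ is $\frac1{l!}q_*(\psi_*\,\pi'^*\alpha)$. We expand $\psi_*$ by \eqref{eq:psi} and consider the terms one by one.

The map $(q,\pi')$ to the fibre product over $\M_{g,n}$ is birational, and $\pi$ is flat. Hence $q_*\pi'^*\alpha=\pi^*q'_*\alpha$. After summation over $l$, the term $q^*\psi_*$ therefore contributes $\psi_{n+1}\pi^*\Lambda^R_{g,n}$.

Suppose $|I|\geq2$. On $D_{*,I}$, both $q$ and $\pi'$ factor through the map which forgets $*$ on the rational tail. This map has one-dimensional fibres, so $q_*(D_{*,I}\,\pi'^*\alpha)=0$.

Suppose $I=\{j\}$. Then $\pi'$ identifies $D_{*,I}$ with $\M_{g,n+l}$. Under this identification, $q$ forgets $P\setminus\{j\}$ and renames the Ramond marking $j$ as $*$. There are $l$ choices of $j$, so these terms give the $(l-1)$-th summand of $\Lambda^{R\cup\{n+1\}}_{g,n+1}$. This proves \eqref{eq:exchange}.

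Finally, $\pi_*q_*(\psi_*\pi'^*\alpha)=q'_*\pi'_*(\psi_*\pi'^*\alpha)=(\chi+l)\,q'_*\alpha$. On $q'_*\alpha$, multiplication by $l$ agrees with $2\chi-|R|-2\deg$. This proves \eqref{eq:Euler}.
\end{proof}

We also need the three-pointed case. By (S4) and \eqref{eq:dilaton}, $\cor{-1,-1,0^k}_0=(k-1)!$ for $k\geq1$, where $0^k$ denotes $k$ entries equal to $0$. On $\M_{0,3}$ only the summand $l=2-|R|$ of \eqref{eq:Lambda} survives. Hence
\begin{equation}\label{eq:03}
\Lambda^R_{0,3}=1\qquad\text{for }|R|\leq2.
\end{equation}

\subsection{Neveu--Schwarz markings}

The next proposition is due to \cite{CGG22}; see also \cite[\S2.3]{AN24}. We give a short version of the argument, to show that only (S1)--(S4) are involved.

We use the rank one case of Teleman's classification \cite[\S8]{Tel12}, which was conjectured in \cite{MZ00}. Consider $S_n$-invariant even classes on the spaces $\M_{g,n}$ which factorise under all gluing maps and equal $1$ on $\M_{0,3}$. The classification states that for $n\geq1$ they have the form
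\begin{equation}\label{eq:Teleman}
K[H]\exp\Big(\sum_{j\geq1}b_j\ch_{2j-1}(\mathbb E)\Big),\qquad H(0)=1.
\end{equation}
Here $\mathbb E$ is the Hodge bundle, and $H$ and $b_j$ do not depend on $(g,n)$.

\begin{proposition}[\cite{CGG22}]\label{prop:NS}
For $n\geq1$ we have $\Lambda^\emptyset_{g,n}=K$.
\end{proposition}

\begin{proof}
The pullback of $\pi^{(l)}_*\Theta$ under a gluing map is a sum over the distributions of the $l$ forgotten markings among the components. Thus (S2) shows that the classes $\Lambda^\emptyset_{g,n}$ factorise. By \eqref{eq:03}, they have the form \eqref{eq:Teleman}.

We insert this form in \eqref{eq:Euler}, apply Lemma~\ref{lem:push}, and divide by $\Lambda^\emptyset_{g,n}$. Since $\pi^*\mathbb E=\mathbb E$, we obtain
\[
\kappa\big((1/H)^-\big)=\kappa\big(3+2zH'/H\big)-2\sum_j(2j-1)\,b_j\ch_{2j-1}(\mathbb E).
\]
On $\M_{0,i+3}$ we have $\mathbb E=0$ and $\kappa_i\neq0$. It follows that
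\begin{equation}\label{eq:ODE}
(1/H)^-=3+2zH'/H.
\end{equation}
Returning to arbitrary genus and separating degrees, we see that each $b_j\ch_{2j-1}(\mathbb E)$ vanishes. Equation \eqref{eq:ODE} reads $1-H=3zH+2z^2H'$, that is, $H_{k+1}=-(2k+3)H_k$. Hence $H=\sum(-1)^k(2k+1)!!\,z^k=-f^-$.
\end{proof}

\subsection{Ramond markings}

\begin{proposition}\label{prop:R}
If $R\neq[n]$, then $\Lambda^R_{g,n}=K\prod_{j\in R}f(\psi_j)$. If $R=[n]$, the same holds in all degrees other than $3g-3+n$.
\end{proposition}

\begin{proof}
Write $M^R_{g,n}=K\prod_{j\in R}f(\psi_j)$ and $H=-f^-$. We first treat $R\neq[n]$, by induction on $|R|$. The case $R=\emptyset$ is Proposition~\ref{prop:NS}, and the case of $\M_{0,3}$ is \eqref{eq:03}. After relabelling, every other case has the form $\Lambda^{R\cup\{n+1\}}_{g,n+1}$, with $(g,n)$ stable and $R\subsetneq[n]$. The induction hypothesis then applies to both terms on the right of \eqref{eq:exchange}. Using \eqref{eq:pullK} and $\psi_{n+1}\pi^*\psi_j=\psi_{n+1}\psi_j$, we get
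\[
\Lambda^{R\cup\{n+1\}}_{g,n+1}=M^R_{g,n+1}\big(1-\psi_{n+1}H(\psi_{n+1})\big)=M^R_{g,n+1}\,f(\psi_{n+1}),
\]
as required.

Now let $R=[n]$. The coefficients of $f$ satisfy $f_{k+1}=-(2k+1)f_k$, so $f^-=-f-2zf'$. Together with \eqref{eq:ODE}, Lemma~\ref{lem:push} gives
\[
\pi_*M^R_{g,n+1}=(3\chi-n-2\deg)\,M^R_{g,n}.
\]
We have already shown that $M^R_{g,n+1}=\Lambda^R_{g,n+1}$. By \eqref{eq:Euler}, the difference $\Lambda^R_{g,n}-M^R_{g,n}$ is killed by $3\chi-n-2\deg=2(3g-3+n-\deg)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:Lambda}, the class $\Lambda^R_{g,n}$ vanishes above degree $\chi-|R|/2$, and its part of that degree is $\Theta^R_{g,n}$. Apply Proposition~\ref{prop:R}. When $R=[n]$, the degree $\chi-n/2$ is not the excluded one, because $(3g-3+n)-(\chi-n/2)=\chi/2>0$.
\end{proof}

\section{Descendants}\label{sec:desc}

In this section, we allow descendants both at the markings and in the gas. The resulting formula, Theorem~\ref{thm:master}, is the source of all our remaining results.

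\subsection{Arbitrary times}

We work over $\A=\Q[s^{\pm1}][[t_0,t_1,\dots]]$, where $s=t_{-1}$. For stable $(g,n)$, put
\[
\Lambda_g(\dd)=\sum_{l\geq0}\frac1{l!}\sum_{e_1,\dots,e_l\geq-1}t_{e_1}\cdots t_{e_l}\;\pi^{(l)}_*\Theta_g(\dd,e_1,\dots,e_l).
\]
For degree reasons, the coefficient of each monomial in $t_0,t_1,\dots$ is a polynomial in $s$. By construction,
\begin{equation}\label{eq:varL}
\partial_{t_e}\Lambda_g(\dd)=\pi_*\Lambda_g(\dd,e).
\end{equation}
We write $\Cor{\dd}_g$ for the coefficient of $\hbar^{2g-2}$ in $\partial_{t_{d_1}}\cdots\partial_{t_{d_n}}F$. For stable $(g,n)$, it is the integral of $\Lambda_g(\dd)$.

Let $w=s+O(t_0,t_1,\dots)$ be the unique solution in $\A$ of
\begin{equation}\label{eq:string}
w=\sum_{d\geq-1}t_d\,\frac{w^{d+1}}{d!!}.
\end{equation}
It is invertible. With $u=w^2/2$ and $\partial_u=w^{-1}\partial_w$, define
\begin{equation}\label{eq:phi}
\phi_d(z)=\sum_{k\geq0}z^k\,\partial_u^k\frac{w^d}{d!!}
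=\frac1{d!!}\sum_{k\geq0}d(d-2)\cdots(d-2k+2)\,w^{d-2k}z^k,
\end{equation}
and
\[
\Phi=\sum_{d\geq-1}t_d\,\phi_d,\qquad H_t=-\Phi^-.
\]
Equation \eqref{eq:string} says that $\Phi(0)=1$. Directly from \eqref{eq:phi},
\begin{equation}\label{eq:phirel}
\phi_0=1,\qquad\partial_u\phi_d=\phi_d^-,\qquad\phi_{d+2}=z\phi_d+\frac{w^{d+2}}{(d+2)!!}.
\end{equation}
We call the locus $t_0=t_1=\dots=0$ the \emph{base point}. There we have
\begin{equation}\label{eq:base}
w=s,\qquad\phi_{-1}=s^{-1}f(z/s^2),\qquad H_t=-s^{-2}f^-(z/s^2).
\end{equation}
In particular, $H_t(0)$ is invertible in $\A$.

\begin{theorem}\label{thm:master}
Let $(g,n)$ be stable. If some $d_i\geq0$, then
\begin{equation}\label{eq:master}
\Lambda_g(\dd)=K[H_t]\prod_{i=1}^n\phi_{d_i}(\psi_i).
\end{equation}
If all $d_i=-1$, the two sides differ by $s^{-\chi}$ times a constant class of top degree.
\end{theorem}

At the base point and for even $d_i$, this is a theorem of \cite[\S2.3]{AN24}. The first step of our proof adapts the induction used there. Let $M_g(\dd)$ denote the right-hand side of \eqref{eq:master}. We begin by computing its variation.

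\begin{lemma}\label{lem:var}
For all $e\geq-1$, we have $\partial_{t_e}u=\phi_e(0)/H_t(0)$ and $\partial_{t_e}M_g(\dd)=\pi_*M_g(\dd,e)$.
\end{lemma}

\begin{proof}
Write $\delta=\partial_{t_e}$ and $H=H_t$. By \eqref{eq:phirel}, $\delta\phi_d=\delta u\,\phi_d^-$, and so $\delta\Phi=\phi_e-\delta u\,H$. Setting $z=0$ gives the first claim. Since $\Phi=1-zH$, we also get
\[
-\frac{\delta H}{H}=\frac1z\Big(\frac{\phi_e}{H}-\delta u\Big)=(\phi_e/H)^-.
\]
Hence $\delta K[H]=K[H]\,\kappa\big((\phi_e/H)^-\big)$. The Leibniz rule for $\delta M_g(\dd)$ now reproduces Lemma~\ref{lem:push} with $h=\phi_e$ and $h_i=\phi_{d_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
\emph{Step 1: the base point.} We use induction on $\sum\lceil d_i/2\rceil$, for all $(g,n)$ at once. If this sum is zero, then all $d_i\in\{-1,0\}$. By \eqref{eq:Lambda} and \eqref{eq:base}, the degree $j$ part of each side of \eqref{eq:master} is then $s^{2\chi-|R|-2j}$ times its value at $s=1$. So the claim is Proposition~\ref{prop:R}.

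Otherwise we may write $\dd=(e+2,\dd')$ with $e\geq-1$. Expand one factor $\psi_1$ by \eqref{eq:psi}, and apply (S2) on the divisors $D_{1,I}$. Under pushforward, the rational tail is integrated out, and its node becomes an NS marking without descendants. Thus
\begin{equation}\label{eq:TRR}
\Lambda_g(e+2,\dd')=\psi_1\Lambda_g(e,\dd')+A_e\,\Lambda_g(0,\dd'),\qquad
A_e=\sum_{l\geq1}\frac{s^l}{l!}\cor{e,0,(-1)^l}_0.
\end{equation}
By the induction hypothesis on $\M_{0,3}$,
\[
\partial_sA_e=\Lambda_0(e,0,-1)=s^2\cdot\frac{s^e}{e!!}\cdot s^{-1},
\]
so $A_e=s^{e+2}/(e+2)!!$. The hypothesis also applies to the two classes on the right of \eqref{eq:TRR}. A possible discrepancy in $\Lambda_g(e,\dd')$ has top degree, and is killed by $\psi_1$. The claim now follows from \eqref{eq:phirel}.

\emph{Step 2: arbitrary times.} Let $l\geq1$ and $e_1,\dots,e_l\geq0$. By \eqref{eq:varL} and Lemma~\ref{lem:var},
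\[
\partial_{t_{e_1}}\cdots\partial_{t_{e_l}}(\Lambda_g-M_g)(\dd)=\pi^{(l)}_*(\Lambda_g-M_g)(\dd,e_1,\dots,e_l).
\]
By Step 1, this vanishes at the base point. Hence $(\Lambda_g-M_g)(\dd)$ equals its value at the base point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
Integrate \eqref{eq:master} at the base point with $s=1$. As $\sum d_i=2g-2$, only the term $l=0$ contributes on the left. Some $d_i$ is non-negative, since otherwise $\chi=0$.
\end{proof}

\subsection{Unstable terms and \texorpdfstring{$\kappa$}{kappa}-classes}

\begin{corollary}\label{cor:unstable}
For $d\geq0$ and $e\geq-1$,
\[
\Cor{d,e}_0=\frac{w^{d+e+2}}{(d+e+2)\,d!!\,e!!}.
\]
At the base point, $\Cor{d}_0=s^{d+2}/\big((d+1)\,(d+2)!!\big)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:master} and Lemma~\ref{lem:var}, both sides of the first formula have $t_c$-derivative $\phi_d(0)\phi_e(0)\phi_c(0)/H_t(0)$, for every $c\geq-1$. Both are power series in all the times, including $s$, without constant term. The second formula follows by taking $e=-1$ and integrating in $s$.
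\end{proof}

\begin{lemma}\label{lem:kappa}
Let $b=\sum_{i\geq1}b_iz^i$ have formal coefficients. Specialise the times by $\sum_kt_{2k}z^k=1-e^{-b(z)}$ and $t_1=t_3=\dots=0$. Then, for stable $(g,n)$,
\[
\Cor{\dd}_g=\sum_{l\geq0}\frac{s^l}{l!}\int_{\M_{g,n+l}}\Theta_g\big(\dd,(-1)^l\big)\,e^{\kappa(b)}.
\]
\end{lemma}

\begin{proof}
By iterating (S3), adding NS markings replaces $\Theta^R$ by its pullback times the product of the new $\psi$-classes. Now apply \eqref{eq:KMZ} with $H=e^{-b}$.
\end{proof}

\section{The integrable hierarchy}\label{sec:KdV}

Our next task is to translate Theorem~\ref{thm:master} into differential equations. Throughout this section, $\partial=\partial/\partial t_0$. We give $t_d$ the weight $-d$ and $\hbar$ the weight $1$, so that $F$ has weight $0$ and $U$ has weight $2$. Since $s$ has weight $1$, a homogeneous identity can be checked at $s=1$.

\subsection{Flows of half-integer index}

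The Gelfand--Dickey polynomials $P_k[U]$ are defined by $P_0=1$, by $P_{k+1}[0]=0$, and by
\begin{equation}\label{eq:Lenard}
(2k+1)\,\partial P_{k+1}=\Big(2U\partial+(\partial U)+\frac{\hbar^2}4\partial^3\Big)P_k.
\end{equation}
The polynomial $P_k$ has weight $2k$ in the variables $\hbar^i\partial^iU$, and it is classical that $\partial P_{k+1}/\partial U=P_k$. Let $Q_j$ be obtained from $P_j$ by setting the undifferentiated $U$ to zero. Then
\begin{equation}\label{eq:PQ}
P_k=\sum_{j=0}^kQ_j\,\frac{U^{k-j}}{(k-j)!}.
\end{equation}
Each factor $\hbar^i\partial^iU$ in $Q_j$ has $i\geq1$, and hence weight $i+2\leq3i$. Therefore $Q_j=O(\hbar^{2j/3})$, and the following series converges in $\A[[\hbar]]$.

\begin{definition}\label{def:P}
For $d\geq0$, with $(2U)^{1/2}=s+\cdots$, we set
\[
\PP_d[U]=\sum_{j\geq0}Q_j\,\Big(\frac{\partial}{\partial U}\Big)^j\frac{(2U)^{d/2}}{d!!}.
\]
\end{definition}

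By \eqref{eq:PQ}, $\PP_{2k}=P_k$. The first new member is
\[
\PP_1=(2U)^{1/2}+\hbar^2\Big(\frac{(\partial U)^2}{8(2U)^{5/2}}-\frac{\partial^2U}{12(2U)^{3/2}}\Big)+O(\hbar^4).
\]
An extension of the KdV hierarchy by flows of this kind was introduced by Liu, Qu and Zhang \cite{LQZ24}, in the study of Frobenius manifolds with non-flat unit. Theorem~\ref{thm:B} gives the additional flows an enumerative meaning.

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
Let $F^{\KW}=\sum\hbar^{2g-2}F_g^{\KW}(T_0,T_1,\dots)$ be the generating function of $\psi$-integrals on $\M_{g,n}$, and put $U^{\KW}=\hbar^2\partial_{T_0}^2F^{\KW}$. The Witten--Kontsevich theorem states that
\[
\partial_{T_k}U^{\KW}=\partial_{T_0}P_{k+1}[U^{\KW}].
\]
We may set $s=1$. Let $\phi^\circ_d=\sum_k\phi^\circ_{d,k}z^k$ be the series \eqref{eq:phi} at $w=1$, and put
\[
\sum_kT_kz^k=z+f(z)-1+\sum_{d\geq0}t_d\,\phi_d^\circ(z),\qquad
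\nabla_d=\sum_k\phi^\circ_{d,k}\,\partial_{T_k}.
\]
This substitution is well defined in each genus, because $T_0$ and $T_1$ have no constant terms. Note that $z+f-1=z(1+f^-)$. By \eqref{eq:KMZ} and Theorem~\ref{thm:master}, at the base point we have
\[
\Cor{0,0,d_1,\dots,d_n}_g=\partial_{T_0}^2\nabla_{d_1}\cdots\nabla_{d_n}F_g^{\KW}
\]
for all $d_i\geq-1$, unless $g=n=0$. In that case the left side is $\frac12$, and the right side vanishes for dimension reasons. Comparing Taylor coefficients, we find
\[
U=\tfrac12+U^{\KW}(T),\qquad\partial_{t_d}U=(\nabla_dU^{\KW})(T)\quad(d\geq-1).
\]
Let $h(u)=(2u)^{(d+2)/2}/(d+2)!!$, so that $\phi^\circ_{d,k}=h^{(k+1)}(\frac12)$. By \eqref{eq:PQ} and Taylor's formula,
\[
\partial_{t_d}U=\partial\sum_{k\geq0}h^{(k)}(\tfrac12)\,P_k[U-\tfrac12]
=\partial\sum_{j\geq0}Q_j\,h^{(j)}(U)=\partial\PP_{d+2}[U].
\]

If all $d_i\in\{-1,0\}$, the condition $\sum d_i=2g-2$ leaves two families of brackets. They are $\cor{-1,-1,0^k}_0=(k-1)!$ and $\cor{0^k}_1=(k-1)!/8$, where we used $\Theta^\emptyset_{1,1}=3\kappa_1$. This gives the initial condition. The flows with $d\geq1$ then fix all Taylor coefficients of $U$. Finally, \eqref{eq:dilaton} gives $\cor{\dd,0,0}_g=\chi(\chi+1)\cor{\dd}_g$ for stable $(g,n)$, so $U$ determines $F$.
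\end{proof}

\subsection{Virasoro constraints}

The constraints in Theorem~\ref{thm:B}(3) are $\mathcal V_l\,e^F=0$ for $l\geq0$, where
\begin{multline}\label{eq:Vir}
\mathcal V_l=-(2l+1)!!\,\partial_{t_{2l}}+\sum_{d\geq0}(d+1)(d+3)\cdots(d+2l+1)\,t_d\,\partial_{t_{d+2l}}\\
+\frac{\hbar^2}2\sum_{\substack{i,j\geq0\\i+j=l-1}}(2i+1)!!\,(2j+1)!!\,\partial_{t_{2i}}\partial_{t_{2j}}+\delta_{l,0}\Big(\frac18+\frac{s^2}{2\hbar^2}\Big).
\end{multline}

\begin{proof}[Proof of Theorem~\ref{thm:B}(3)]
On the locus $t_1=t_3=\dots=0$ the constraints are known. There $e^F$ is the generalised BGW tau function \cite[Theorem~1]{AN24}, which satisfies them by \cite{Ale18}. We extend them by interpolation in the labels.

Consider $\Cor{\dd}_g\prod d_i!!$ at the base point with $s=1$, for fixed $g$ and $n\geq1$. On the range $d_i\geq0$ it is given by a single rational function of $\dd$, which has no poles there. Indeed, it is a polynomial for stable $(g,n)$ by Theorem~\ref{thm:master}, and the other cases are given by Corollary~\ref{cor:unstable}.

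Now fix $l,g,n$, and apply $\prod_id_i!!\,\partial_{t_{d_i}}$ with $d_i\geq0$ to $e^{-F}\mathcal V_le^F$. Take the coefficient of $\hbar^{2g-2}$ at the base point with $s=1$. Since $d!!/(d+2l)!!=\prod_{j=1}^l(d+2j)^{-1}$, the result is again a rational function of $\dd$ without poles for $d_i\geq0$. It vanishes whenever all $d_i$ are even, so it vanishes identically. As $\mathcal V_l$ is homogeneous, the claim follows.
\end{proof}

\section{Superconformal topological recursion}\label{sec:STR}

We first recall the recursion for the curves we need and compute its bosonic part. We then extract both kinds of descendants as periods.

\subsection{Super spectral curves}

Let $H=\sum H_kz^k$ be a series over a commutative $\C$-algebra, with $H_0$ invertible. Let $\mathbb S_H$ be the local super spectral curve \cite[\S5.1]{AKOO25} which consists of one super disc with Ramond coordinates $(z\,|\,\theta)$, the map $(z^2\,|\,\sqrt2z\theta)$, the standard bidifferential, and
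\[
\omega_{0,1}=\sum_{k\geq0}y_{2k+3}\,z^{2k+2}[dz],\qquad y_{2k+3}=-\frac{H_k}{(2k+1)!!}.
\]
We put $y_1=0$.

The correlators of $\mathbb S_H$ are the coefficients of the partition function $Z$ of a super Airy structure \cite[\S\S4.2, 5.2]{AKOO25}. The linear constraints say that $Z$ depends only on bosonic variables $x^1,x^3,\dots$ and fermionic variables $\theta^0,\theta^2,\dots$. For $k>0$ of the appropriate parity, put
\begin{gather*}
J_k=\hbar\partial_{x^k},\qquad J_{-k}=\hbar kx^k+y_k,\\
\Gamma_k=\hbar\partial_{\theta^k},\qquad\Gamma_{-k}=\hbar\theta^k,\qquad\Gamma_0=\hbar\big(\tfrac12\theta^0+\partial_{\theta^0}\big).
\end{gather*}
The remaining constraints are $G_{2l+1}Z=L_{2l}Z=0$ for $l\geq-1$, where
\begin{align*}
G_{2l+1}&=\sum_{j\text{ odd}}J_{-j}\Gamma_{2l+1+j},\\
L_{2l}&=\frac12\sum_{j\text{ odd}}{:}J_{-j}J_{2l+j}{:}+\frac12\sum_{j\text{ even}}(j+l)\,{:}\Gamma_{-j}\Gamma_{2l+j}{:}+\frac{\hbar^2}4\delta_{l,0}.
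\end{align*}
The super Virasoro relations include $G_{-1}G_{2l+1}+G_{2l+1}G_{-1}=2\hbar^2L_{2l}$.

The partition function is $Z=\exp\sum_{\chi>0,\,n\geq1}\hbar^\chi\mathcal F_{g,n}$, where $\mathcal F_{g,n}$ is an even polynomial, homogeneous of degree $n$. The \emph{bosonic part} of a correlator is its component along $[dz_1]\cdots[dz_n]$. We identify it with
\[
\omega^{\bos}_{g,n}=\sum_{k_1,\dots,k_n}\frac{\partial^n\mathcal F_{g,n}}{\partial x^{k_1}\cdots\partial x^{k_n}}\prod_{i=1}^n\frac{dz_i}{z_i^{k_i+1}}.
\]

\subsection{The bosonic part}

The following reduction goes back to Becker and Becker \cite{BB93}; see also \cite{BCHORS20,BO21} and \cite[\S7.1]{AKOO25}. We include a proof in the present normalisation. It is modelled on the embedding of two Virasoro algebras into the super Virasoro algebra extended by a free fermion \cite{BBFLT13}.

\begin{proposition}\label{prop:bos}
On $\mathbb S_H$, for stable $(g,n)$ with $n\geq1$,
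\[
\omega^{\bos}_{g,n}=2^g\int_{\M_{g,n}}K[H]\prod_{i=1}^n\sum_{k\geq0}\psi_i^k\,\frac{(2k+1)!!\,dz_i}{z_i^{2k+2}}.
\]
\end{proposition}

\begin{proof}
For variables $a=(a^1,a^3,\dots)$, write $a(\psi)=\sum_k(2k+1)!!\,a^{2k+1}\psi^k$ and
\[
\tau(a)=\exp\sum_{\chi>0,\,n\geq1}\frac{(\sqrt2\hbar)^\chi}{n!}\int_{\M_{g,n}}K[H]\prod_{i=1}^na(\psi_i).
\]
By \eqref{eq:KMZ}, this is the Witten--Kontsevich tau function with rescaled and shifted times, normalised by $\tau(0)=1$. We use the Witten--Kontsevich theorem in two standard forms \cite{Kon92,DVV91}.

First, put $A_k=\hbar\partial_{a^k}$ and $A_{-k}=\hbar ka^k+y_k/\sqrt2$ for odd $k>0$. Then $\tau$ is annihilated by
\[
\mathcal L^a_{2l}=\frac12\sum_{j\text{ odd}}{:}A_{-j}A_{2l+j}{:}+\frac{\hbar^2}8\delta_{l,0},\qquad l\geq-1.
\]
Second, $\tau$ satisfies the Hirota equations of KdV. Take a second set of variables $b$, and put $\Psi=\tau(a)\tau(b)$ and
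\[
\sum_{k\in\mathbb Z}X_kz^{-k}=\exp\Big(\sum_{k>0\text{ odd}}(a^k-b^k)z^k\Big)\exp\Big(-\sum_{k>0\text{ odd}}\frac{\partial_{a^k}-\partial_{b^k}}{kz^k}\Big).
\]
The Hirota equations say that $X_k\Psi=0$ for all odd $k>0$.

Change variables to $x=(a+b)/\sqrt2$ and $x'=(a-b)/\sqrt2$. The operators $X_k$ act only on $x'$, and they are the neutral fermions of \cite{DJKM82}. Thus
\[
X_kX_l+X_lX_k=2(-1)^k\delta_{k+l,0},\qquad X_k1=\delta_{k,0}\quad(k\geq0),
\]
and the vectors $X_{-k_1}\cdots X_{-k_r}1$ with $k_1>\dots>k_r>0$ form a basis of $\C[x']$. The joint kernel $W$ of $X_1,X_3,\dots$ is spanned by the basis vectors with all $k_i$ even.

The assignment $\Gamma_k\mapsto\hbar X_k/\sqrt2$, for $k$ even, respects the Clifford relations. It induces a module map $\rho\colon\C[\theta^0,\theta^2,\dots]\to W$ with $\rho(1)=1$. Comparing bases, we see that $\rho$ is an isomorphism on the even subspace, and also on the odd subspace. We extend $\rho$ linearly in $x$ and $\hbar$. By the Hirota equations, $\Psi=\rho(\widetilde Z)$ for a unique even series $\widetilde Z$. Also $\widetilde Z|_{\theta=0}=\Psi|_{x'=0}$, since the basis vectors other than $1$ vanish at $x'=0$.

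Let $I_k=\hbar\partial_{x'^k}$ and $I_{-k}=\hbar kx'^k$ for odd $k>0$. Then
\[
\mathcal L^a_{2l}-\mathcal L^b_{2l}=\sum_{j\text{ odd}}J_{-j}I_{2l+j},\qquad[I_k,X_l]=\sqrt2\hbar X_{k+l}.
\]
It follows that for $l\geq-1$,
\[
0=[\mathcal L^a_{2l}-\mathcal L^b_{2l},X_1]\,\Psi=\sqrt2\hbar\sum_{j\text{ odd}}J_{-j}X_{2l+1+j}\Psi=2\rho\big(G_{2l+1}\widetilde Z\big).
\]
Hence $\widetilde Z$ is annihilated by all $G_{2l+1}$ with $l\geq-1$, and therefore by all $L_{2l}$ with $l\geq-1$.

We claim that $\widetilde Z=Z$. The difference is an even solution of the constraints, which vanishes at $x=\theta=0$. Its lowest coefficient in $\hbar$ is a polynomial annihilated by $\sum_ky_k\partial_{x^{2l+k}}$ and $\sum_ky_k\partial_{\theta^{2l+1+k}}$, for all $l\geq-1$. This system is triangular, with the invertible element $y_3$ on the diagonal. So the polynomial depends only on $\theta^0$. Being even, it is constant, and hence zero. This proves the claim.

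We conclude that $Z|_{\theta=0}=\tau(x/\sqrt2)^2$. The term of type $(g,n)$ in its logarithm carries the factor $2\cdot2^{\chi/2}\cdot2^{-n/2}=2^g$.
\end{proof}

\begin{remark}\label{rem:fermions}
The proof also interprets the fermionic legs. As $p$ has degree $2^{2g-1}$, it shows that
\[
\rho(Z)=\exp\sum_{\chi>0,\,n\geq1}\frac{2^{1-g}\hbar^\chi}{n!}\sum_{R\subset[n]}\int_{\Sp^R_{g,n}}p^*\Big(K[H]\prod_{i\notin R}x(\psi_i)\prod_{j\in R}x'(\psi_j)\Big).
\]
Thus the whole of $Z$ is a descendant potential of the \emph{reduced} moduli spaces, after the boson--fermion correspondence is applied to the Ramond variables.
\end{remark}

\subsection{Descendants as periods}

For a form $\omega$ in the span of the $dz/z^{2k+2}$, and for $d\geq-1$, define
\[
\Pi_d(\omega)=\frac1{\ii\,\varepsilon_d\,(d+1)!!}\int_{-\ii w}^{\ii w}(z^2+w^2)^{(d+1)/2}\,\omega.
\]
The integral is defined by substituting $z=\ii wv$ and $(z^2+w^2)^{1/2}=w(1-v^2)^{1/2}$, with the principal branch. The variable $v$ runs from $-1$ to $1$ inside the unit disc and avoids $0$. The path does not matter, because the integrand has no residue at $0$.

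\begin{theorem}\label{thm:periods}
Let $(g,n)$ be stable, with $n\geq1$. If some $d_i\geq0$, then on the super spectral curve $\mathbb S_{H_t}$,
\[
\Cor{d_1,\dots,d_n}_g=2^{-g}\,(\Pi_{d_1}\otimes\dots\otimes\Pi_{d_n})\,\omega^{\bos}_{g,n}.
\]
If all $d_i=-1$, the two sides differ by a constant multiple of $s^{-\chi}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:master} and Proposition~\ref{prop:bos}, it suffices to show that $\Pi_d\big((2k+1)!!\,dz/z^{2k+2}\big)$ is the coefficient of $z^k$ in $\phi_d$. For $k\geq-1$, put
\[
m_k=\int_{-\ii w}^{\ii w}(z^2+w^2)^{(d+1)/2}\,\frac{dz}{z^{2k+2}}.
\]
The function $(z^2+w^2)^{(d+3)/2}z^{-2k-3}$ vanishes at both endpoints. Integrating its derivative gives
\[
(2k+3)\,w^2m_{k+1}=(d-2k)\,m_k.
\]
Wallis' integral gives $m_{-1}=\ii\,\varepsilon_d\,w^{d+2}(d+1)!!/(d+2)!!$. Hence, for $k\geq0$,
\[
\frac{(2k+1)!!\;m_k}{\ii\,\varepsilon_d\,(d+1)!!}=\frac{d(d-2)\cdots(d-2k+2)}{d!!}\,w^{d-2k},
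\]
which agrees with \eqref{eq:phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
At the base point with $s=1$, we have $w=1$ and $H_t=\sum(-1)^k(2k+1)!!\,z^k$. So $\omega_{0,1}=-z^2[dz]/(1+z^2)$. If $\sum d_j=2g-2$, then some $d_j\geq0$, and $\Cor{\dd}_g=\cor{\dd}_g$ at this point. This gives the formula. For integrals with $\kappa$-classes, specialise the times in Theorem~\ref{thm:periods} as in Lemma~\ref{lem:kappa}.
\end{proof}

\section{Examples}\label{sec:ex}

We close with some explicit consequences.

\subsection{Classes of low degree}

We have $K=1+3\kappa_1+\cdots$ and $f=1-z+\cdots$. Theorem~\ref{thm:A} gives
\[
\Theta^{[2]}_{1,2}=3\kappa_1-\psi_1-\psi_2,\qquad\Theta^{[6]}_{0,6}=3\kappa_1-\sum_{i=1}^6\psi_i.
\]
Both agree with a direct evaluation of Chiodo's formula. For $R=[5]$ in genus zero, we recover the relation $3\kappa_1=\sum\psi_i$ on $\M_{0,5}$.

\subsection{Super Weil--Petersson volumes}

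Define
\[
V^R_{g,n}(L_1,\dots,L_n)=\int_{\M_{g,n}}\Theta^R_{g,n}\exp\Big(2\pi^2\kappa_1+\frac12\sum_{i=1}^nL_i^2\psi_i\Big).
\]
When $L_j=0$ for all $j\in R$, these are the volumes of \cite{Nor23,AN24,Joh26}. Here all the parameters $L_j$ are free.

Take $b=2\pi^2z$ in Lemma~\ref{lem:kappa}, and treat $2\pi^2$ as a formal parameter. In this subsection, $J_0$ and $I_0$ denote Bessel functions. Equation \eqref{eq:string} and the curve $\mathbb S_{H_t}$ become
\[
wJ_0(2\pi w)=s,\qquad
\omega_{0,1}=\sum_{k\geq0}\partial_u^{k+1}\Big(\frac sw-J_0(2\pi w)\Big)\frac{z^{2k+2}[dz]}{(2k+1)!!},
\]
where $\partial_u$ acts at fixed $s$. Up to normalisation, the first equation is the string equation used in \cite{Joh26}. Put $\xi_i=(z_i^2+w^2)^{1/2}$. Summing Theorem~\ref{thm:periods} over descendants gives
\[
\sum_{l\geq0}\frac{s^l}{l!}V^{R\cup\{n+1,\dots,n+l\}}_{g,n+l}(L,0^l)
=2^{-g}\int_{-\ii w}^{\ii w}\!\cdots\!\int_{-\ii w}^{\ii w}\prod_{i\notin R}\frac{\sinh(L_i\xi_i)}{\ii\pi L_i}\prod_{j\in R}\frac{I_0(L_j\xi_j)}{2\ii}\;\omega^{\bos}_{g,n}.
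\]
If $R=[n]$, the term proportional to $s^{-\chi}$ on the right is to be discarded.

\subsection{Genus zero}

By Corollary~\ref{cor:unstable}, $\Cor{0,0}_0=w^2/2$. Lagrange inversion of \eqref{eq:string} shows that its part of degree $n$ in the times is $\frac1n\sum\prod_i t_{d_i}/d_i!!$, summed over $d_1+\dots+d_n=-2$. By \eqref{eq:dilaton}, we obtain
\[
\cor{d_1,\dots,d_n}_0=\frac{(n-3)!}{d_1!!\cdots d_n!!}\qquad\text{if }n\geq3\text{ and }\sum d_i=-2.
\]
Inserting the times of the previous subsection and summing the binomial series, we get all genus zero volumes. With $[v^k]$ denoting a coefficient,
\[
V^R_{0,n}(L)=(n-3)!\;[v^{|R|-2}]\;\frac{\prod_{i\notin R}I_0(L_iv)\prod_{j\in R}\cosh(L_jv)}{J_0(2\pi v)^{n-2}}.
\]
For one NS boundary of length $L$ and four or six Ramond punctures, this gives $6\pi^2+\frac12L^2$ and $330\pi^4+30\pi^2L^2+\frac38L^4$. These are the values found in \cite{Nor23}.

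\subsection{One Ramond descendant in all genera}

The recursion \eqref{eq:Lenard} extends to all $d\geq0$:
\[
(d+1)\,\partial\PP_{d+2}=\Big(2U\partial+(\partial U)+\frac{\hbar^2}4\partial^3\Big)\PP_d.
\]
Indeed, after division by $(2U)^{d/2}/d!!$, each order in $\hbar$ is rational in $d$, and the identity holds for even $d$.

On the initial condition of Theorem~\ref{thm:B}, we have $\PP_d=r_d\,(1-t_0)^{-d}$ for some $r_d(s,\hbar)$. The flow with $d=-1$ gives $r_1=s$, and the recursion becomes
\[
(d+2)\,r_{d+2}=\Big(s^2+\frac{(d+1)^2\hbar^2}4\Big)r_d.
\]
On the same locus, \eqref{eq:dilaton} shows that $\partial_{t_d}F$ is proportional to $(1-t_0)^{-d-1}$ for $d\geq1$. The $t_d$-flow then identifies $\hbar^2\partial_{t_d}F$ at the base point with $r_{d+2}/(d+1)$. For $d=2k-1$ with $k\geq1$, this reads
\[
\sum_{g,l}\hbar^{2g}\frac{s^l}{l!}\int_{\M_{g,l+1}}\Theta^{[l+1]}_{g,l+1}\,\psi_1^k=\frac{s}{2k\,(2k+1)!!}\prod_{j=1}^k(s^2+j^2\hbar^2).
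\]
In particular, $\int_{\M_{g,2}}\Theta^{[2]}_{g,2}\,\psi_1^g=g!^2/\big(2g\,(2g+1)!!\big)$ for $g\geq1$. The first two values are $\frac16$ and $\frac1{15}$.

\end{document}
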